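\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Se}{\mathbb{S}}
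\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ann}{\mathfrak{a}}

\begin{document}

\title[Periodicity and finiteness]{Periodicity and finiteness of $n$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$. We prove that a self-injective algebra with finitely generated cohomology can have an $n$-cluster tilting subcategory only if all its non-projective indecomposable modules are periodic. The subcategory is not assumed to have an additive generator. We deduce a positive answer to Iyama's finiteness question for all blocks of finite groups. We also prove that an $n$-representation infinite algebra has no $n$-cluster tilting subcategory if it is $n$-representation tame or its preprojective algebra is Auslander regular.
\end{abstract}

\maketitle

\section{Introduction}

Higher Auslander--Reiten theory takes place in the $n$-cluster tilting subcategories of Iyama \cite{I1}. Jasso \cite{J} abstracted their properties into the notion of an $n$-abelian category. The higher Auslander formula of Ebrahimi and Nasr-Isfahani \cite{EN1}, and independent work of Kvamme \cite{Kv1}, show that every small $n$-abelian category is $n$-cluster tilting in some abelian category. This leaves the problem of deciding which abelian categories contain such a subcategory, and how large it can be.

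For module categories the basic form of this problem is due to Iyama \cite{I2}. Let $\Lambda$ be a finite-dimensional algebra and $n\geq 2$. Must an $n$-cluster tilting subcategory of $\modd\Lambda$ have an additive generator? See \cite{EN2} for the relation with pure semisimplicity, and the introduction of \cite{V}.

The question matters because the standard non-existence results assume an additive generator. Erdmann and Holm \cite{EH} proved that if a self-injective algebra has an $n$-cluster tilting \emph{module}, then all its modules have complexity at most one; see also Bergh \cite{Ber}. Their starting point is that the higher translate $\tau_n$ permutes a finite set of indecomposable modules. Likewise, an $n$-representation infinite algebra \cite{HIO} has no $n$-cluster tilting module because it has infinite $\tau_n$-orbits. Neither argument applies to a subcategory with infinitely many indecomposables.

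We give a different obstruction, which comes from functorial finiteness. Our first result extends the Erdmann--Holm theorem to arbitrary subcategories under the finite generation condition (Fg). This condition holds, for example, for group algebras and for all finite-dimensional cocommutative Hopf algebras \cite{EHSST,FS}.

\begin{theoremA}[Theorem \ref{A}]
Let $\Lambda$ be a self-injective algebra satisfying {\rm (Fg)}. Every non-projective indecomposable module in an $n$-precluster tilting subcategory of $\modd\Lambda$ is periodic. If $\modd\Lambda$ has an $n$-cluster tilting subcategory, then every non-projective indecomposable $\Lambda$-module is periodic.
\end{theoremA}

Cluster tilting modules over blocks of finite groups are studied in \cite{BM,EH,Kr}. The next result shows that there are no further cluster tilting subcategories.

\begin{theoremB}[Theorem \ref{B}]
Let $B$ be a block of the group algebra of a finite group. Then every $n$-cluster tilting subcategory of $\modd B$ has an additive generator.
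\end{theoremB}

The module category of a tame hereditary algebra is a $1$-cluster tilting subcategory of itself. Our third result says that this has no analogue for $n\geq 2$.

\begin{theoremC}[Theorem \ref{C}]
Let $\Lambda$ be an $n$-representation infinite algebra whose preprojective algebra is a noetherian algebra or is Auslander regular. Then $\modd\Lambda$ has no $n$-cluster tilting subcategory.
\end{theoremC}

These results do not settle Iyama's question for all algebras. In particular, they do not decide it for general periodic self-injective algebras, or for $n$-representation infinite algebras with non-noetherian preprojective algebra.

The main tool is Theorem \ref{per}: if a covariantly finite rigid subcategory is stable under an ample automorphism, then its objects are periodic. The proof uses central ring actions and Koszul objects as in \cite{BIKO}. It was suggested by the local Serre duality of Benson, Iyengar, Krause and Pevtsova \cite{BIKP}, although it does not use that result.

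Section 2 collects the definitions and the results that we quote. In Section 3 we prove Theorem \ref{per} and an auxiliary finiteness criterion. The three theorems above are proved in Section 4.

\subsection{Notation}
We fix an integer $n\geq 2$ and an algebraically closed field $k$ of any characteristic and cardinality. The letter $\Lambda$ denotes a finite-dimensional $k$-algebra, and $\modd\Lambda$ is its category of finitely generated modules. A module $X$ is \emph{periodic} if $\Omega^mX\cong X$ for some $m>0$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands.

The letter $\T$ denotes a Hom-finite Krull--Schmidt triangulated $k$-category with a Serre functor $\Se$. Thus $\Hom(Y,\Se X)$ is naturally dual to $\Hom(X,Y)$. We write $\mathcal{X}*\mathcal{Y}$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

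\section{Preliminaries}

\subsection{$n$-cluster tilting subcategories}
Let $\mathcal{A}$ be $\modd\Lambda$ or $\T$. In the second case put $\Ext^i(X,Y)=\Hom(X,Y[i])$. A \emph{left $\M$-approximation} of $X$ is a morphism $X\to M$ with $M\in\M$ through which all morphisms from $X$ to objects of $\M$ factor. The subcategory $\M$ is \emph{covariantly finite} if every object has one. It is \emph{functorially finite} if the dual condition holds too.

\begin{definition}[\cite{I1,IY}]
A functorially finite subcategory $\M$ of $\mathcal{A}$ is \emph{$n$-cluster tilting} if
\begin{align*}
\M&=\{X\mid \Ext^i(X,\M)=0 \text{ for } 0<i<n\}\\
&=\{X\mid \Ext^i(\M,X)=0 \text{ for } 0<i<n\}.
\end{align*}
It is \emph{$n\mathbb{Z}$-cluster tilting} if moreover $\Ext^i(\M,\M)=0$ for all $i\notin n\mathbb{Z}$.
\end{definition}

Put $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{1-n}$. A subcategory $\M\subseteq\modd\Lambda$ is \emph{$n$-precluster tilting} \cite{IS} if it is functorially finite, contains all projectives and injectives, is closed under $\tau_n$ and $\tau_n^-$, and satisfies $\Ext^i_\Lambda(\M,\M)=0$ for $0<i<n$. Every $n$-cluster tilting subcategory has these properties. If $\Lambda$ is self-injective, the image of an $n$-cluster tilting subcategory in the stable category $\underline{\modd}\,\Lambda$ is again $n$-cluster tilting.

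\begin{proposition}[{\cite[Theorem 3.1 and Proposition 3.4]{IY}}]\label{IY}
If $\U$ is an $n$-cluster tilting subcategory of $\T$, then
\[
\T=\U*\U[1]*\cdots*\U[n-1]\qquad\text{and}\qquad \Se\U[-n]=\U.
\]
\end{proposition}

\subsection{Finitely generated cohomology}
The algebra $\Lambda$ satisfies (Fg) if its Hochschild cohomology ring has a commutative noetherian graded subalgebra $A$, with $A^0$ the centre of $\Lambda$, over which $\Ext^*_\Lambda(\Lambda/\rad\Lambda,\Lambda/\rad\Lambda)$ is finitely generated. In that case $\Lambda$ is Gorenstein, and $\Ext^*_\Lambda(X,Y)$ is finitely generated over $A$ for all $X,Y\in\modd\Lambda$ \cite{EHSST}.

For a Gorenstein algebra the singularity category $D_{\rm sg}(\Lambda)$ is equivalent to the stable category of Gorenstein projective modules. If $X$ is Gorenstein projective and $Y$ is any module, then
\[
\Hom_{D_{\rm sg}(\Lambda)}(X,Y[i])=\Ext^i_\Lambda(X,Y)\qquad (i>0);
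\]
see \cite{Bu}. This category is Hom-finite and Krull--Schmidt, and it has a Serre functor \cite{AR,RV}. For self-injective $\Lambda$ it is $\underline{\modd}\,\Lambda$.

\subsection{Algebras of global dimension at most $n$}
Assume that $\Lambda$ has global dimension at most $n$, and put $\nu_n=\Se[-n]$ on $D^b(\modd\Lambda)$. Then $\Lambda$ is \emph{$n$-representation finite} if $\modd\Lambda$ has an $n$-cluster tilting subcategory with an additive generator. It is \emph{$n$-representation infinite} if $\nu_n^{-i}\Lambda\in\modd\Lambda$ for all $i\geq 0$. Its \emph{preprojective algebra} is
\[
\Pi=\bigoplus_{i\geq 0}\Hom(\Lambda,\nu_n^{-i}\Lambda).
\]
An $n$-representation infinite algebra is \emph{$n$-representation tame} if $\Pi$ is a \emph{noetherian algebra}, that is, a finitely generated module over a noetherian central subring \cite{HIO}. The Beilinson algebra of $\mathbb{P}^n$ is an example.

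For noetherian $\Pi$, let $\gr\Pi$ be the category of finitely generated graded modules. Let $\pi:\gr\Pi\to\qgr\Pi$ be its quotient by the finite-dimensional modules, and put $\OO=\pi(\Pi)$.

\begin{proposition}\label{her}
Let $\Lambda$ have global dimension at most $n$.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 1.21]{I3})} If $\M\subseteq\modd\Lambda$ is $n$-cluster tilting, then so is
\[
\M[n\mathbb{Z}]=\add\{M[ni]\mid M\in\M,\ i\in\mathbb{Z}\}\subseteq D^b(\modd\Lambda).
\]
\item[(ii)] {\rm(\cite[Theorem 3.4]{HIO})} Suppose that $\Lambda$ is connected and that every $\nu_n^i\Lambda$, $i\in\mathbb{Z}$, has cohomology only in degrees divisible by $n$. Then $\Lambda$ is $n$-representation finite or $n$-representation infinite.
\item[(iii)] {\rm(\cite[Section 1]{I3})} If $\Lambda$ is $n$-representation finite, then $\add\{H^0(\nu_n^{-i}\Lambda)\mid i\geq 0\}$ is $n$-cluster tilting and has an additive generator.
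\item[(iv)] {\rm(\cite{Mi,MM}, see also \cite[Section 4]{HIO})} Suppose that $\Lambda$ is $n$-representation infinite and $\Pi$ is noetherian. There is a triangle equivalence $D^b(\modd\Lambda)\simeq D^b(\qgr\Pi)$ taking $\Lambda$ to $\OO$ and $\nu_n^{-1}$ to the degree shift $(1)$. Moreover, $\Ext^j_\Pi(L,\Pi)=0$ for $j\leq n$ and every finite-dimensional $L\in\gr\Pi$.
\end{itemize}
\end{proposition}

The \emph{grade} of a finitely generated module $L$ over a noetherian ring $\Pi$ is $\grade L=\inf\{j\mid\Ext^j_\Pi(L,\Pi)\neq 0\}$. A left and right noetherian ring of finite global dimension is \emph{Auslander regular} if, for every $j$ and every finitely generated left or right module $L$, all submodules of $\Ext^j_\Pi(L,\Pi)$ have grade at least $j$. We use two standard properties of such rings \cite[Sections 2 and 4]{Le}:
\begin{itemize}
\item[(G1)] $\grade L=\min\{\grade L',\grade L/L'\}$ for every submodule $L'\subseteq L$;
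\item[(G2)] if $\grade L=j<\infty$, then $\grade\Ext^j_\Pi(L,\Pi)=j$.
\end{itemize}
We also need the following fact about quotient categories.

\begin{proposition}[{\cite[Section 2]{GL}}]\label{perp}
Let $\mathcal{C}$ be a Serre subcategory of an abelian category $\mathcal{A}$, and let $Y$ satisfy $\Hom(\mathcal{C},Y)=0=\Ext^1(\mathcal{C},Y)$. Then $\Hom_{\mathcal{A}}(X,Y)\to\Hom_{\mathcal{A}/\mathcal{C}}(X,Y)$ is bijective for all $X$.
\end{proposition}

\section{Rigid subcategories of triangulated categories}

Let $F$ be a $k$-linear triangle automorphism of $\T$ commuting with $[1]$. Let $R=\bigoplus_{i\geq0}R_i$ be a finitely generated commutative graded $k$-algebra with $\dim_kR_0<\infty$. An \emph{action of $R$ along $F$} assigns to each $r\in R_i$, linearly in $r$, a natural transformation $r_X:X\to F^iX$ such that
\[
1_X={\rm id}_X,\quad (sr)_X=s_{F^iX}\,r_X,\quad r_{FX}=F(r_X),\quad r_{X[1]}=r_X[1].
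\]
Then
\[
E(X,Y)=\bigoplus_{i\in\mathbb{Z}}\Hom(X,F^iY)
\]
is a graded $R$-module, and triangles in either variable give long exact sequences of $R$-modules. Let $\ann_X$ be the annihilator of ${\rm id}_X\in E(X,X)$. This homogeneous ideal annihilates $E(X,Y)$ and $E(Y,X)$ for all $Y$, and $\ann_X=\ann_{FX}=\ann_{X[1]}$.

\begin{definition}
The action is \emph{ample} if the following conditions hold.
\begin{itemize}
\item[(A1)] $E(X,Y)_{\geq0}$ is a finitely generated $R$-module for all $X,Y\in\T$.
\item[(A2)] If $R_i\subseteq\ann_X$ for all large $i$, then $X=0$.
\end{itemize}
An object $X$ is \emph{$F$-periodic} if $F^mX\cong X$ for some $m>0$.
\end{definition}

We fix an ample action until the end of the proof of Theorem \ref{per}. For $r\in R_d$ the \emph{Koszul object} $X/r$ is defined by a triangle
\[
F^{-d}X\overset{r}{\longrightarrow}X\overset{q}{\longrightarrow}X/r\longrightarrow F^{-d}X[1].
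\]
For every $W$ it gives an exact sequence
\begin{equation}\label{kos}
E(W,X)(-d)\overset{r}{\longrightarrow}E(W,X)\overset{q_*}{\longrightarrow}E(W,X/r)\longrightarrow E(W,F^{-d}X[1]).
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] For a triangle $X'\to X\to X''\to X'[1]$ we have $\ann_{X'}\ann_{X''}\subseteq\ann_X$.
\item[(ii)] The ideal $\ann_{X/r}$ contains $\ann_X^2$ and $r^2$.
\item[(iii)] An object $X$ is $F$-periodic if and only if $R/\ann_X$ has Krull dimension at most one.
\item[(iv)] The $F$-periodic objects are closed under shifts and extensions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s\in\ann_{X''}$. Then $s\cdot{\rm id}_X$ maps to zero in $E(X,X'')$, so it comes from $E(X,X')$. The latter module is annihilated by $\ann_{X'}$.

(ii) The first assertion follows from (i). Take $W=X/r$ in \eqref{kos}. The element $r\cdot{\rm id}_{X/r}$ maps to the composite of the connecting morphism with $r[1]$, which is zero. Hence $r\cdot{\rm id}_{X/r}=q_*h$ for some $h$, and $r^2\cdot{\rm id}_{X/r}=q_*(rh)=0$.

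(iii) If $X$ is $F$-periodic, then the components of $E(X,X)$ have bounded dimension. The same holds for its submodule $R/\ann_X$, so $\dim R/\ann_X\leq 1$. Conversely, suppose that $\dim R/\ann_X\leq1$. Choose $r\in R_d$ with $d>0$ such that $R/(\ann_X,r)$ is finite-dimensional. By (ii) and (A2) we have $X/r=0$, so $F^{-d}X\cong X$.

(iv) This follows from (i) and (iii).
\end{proof}

For the next two lemmas, let $\pp$ be a homogeneous prime ideal with $\dim R/\pp=2$. Choose homogeneous elements $x,y\in R$ of the same degree $d>0$ which form a system of parameters of $R/\pp$. Thus $R/(\pp,x,y)$ is finite-dimensional, and $x,y$ are algebraically independent modulo $\pp$.

We call an object $K$ \emph{$\pp$-torsion} if $\ann_K$ contains a power of $\pp$. We call a homogeneous element of $E(X,Y)$, in particular a morphism $X\to Y$, \emph{negligible} if it vanishes in the localisation $E(X,Y)_\pp$. A composite with a negligible factor is negligible.

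\begin{lemma}\label{key}
Let $U\overset{u}{\to}K\overset{v}{\to}V$ be morphisms such that $K$ is $\pp$-torsion and $E(U,V[1])=0$. Then $vu$ is negligible.
\end{lemma}

\begin{proof}
Choose a positive integer $a\geq\dim_k\Hom(U,V)$ and put $e=ad$. We first show that
\begin{equation}\label{div}
vu=x^ag_1+y^ag_2\qquad\text{for some } g_1,g_2\in E(U,V)_{-e}.
\end{equation}
Let $q:K\to K/x^a$ and $q':V\to V/x^a$ be the canonical morphisms. Since $x^a$ is a natural transformation, there is a morphism $\bar v:K/x^a\to V/x^a$ with $\bar vq=q'v$.

By Lemma \ref{basic}(ii), the annihilator of the identity of $(K/x^a)/y^a$ contains powers of $\pp$, $x$ and $y$. This object is therefore zero by (A2). Hence $y^a$ acts bijectively on $E(U,K/x^a)$, and $qu=y^aw$ for some $w\in E(U,K/x^a)_{-e}$.

As $E(U,V[1])=0$, the map $q'_*:E(U,V)\to E(U,V/x^a)$ is surjective. Write $\bar v_*w=q'_*g_2$ with $g_2$ of degree $-e$. Then
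\[
q'_*(vu-y^ag_2)=\bar v_*(qu-y^aw)=0,
\]
and \eqref{div} follows from \eqref{kos}.

It remains to show that every $g\in E(U,V)_{-e}$ is negligible. Otherwise the annihilator of $g$ lies in $\pp$, and the $a+1$ elements
\[
x^ag,\ x^{a-1}yg,\ \ldots,\ y^ag
\]
of $\Hom(U,V)$ are linearly independent. This contradicts the choice of $a$.
\end{proof}

\begin{lemma}\label{krull}
Let $f:W\to Y$ be a morphism which is not negligible. Then there are a $\pp$-torsion object $K$ and a morphism $u:Y\to K$ such that $uf$ is not negligible.
\end{lemma}

\begin{proof}
Every element of $E(W,Y)$ is moved into $E(W,Y)_{\geq0}$ by a power of $x$, and $x\notin\pp$. So $E(W,Y)_\pp$ is a finitely generated $R_\pp$-module by (A1).

Let $z\in\pp$ be homogeneous. By the Krull intersection theorem, $f\notin z^bE(W,Y)_\pp$ for some $b$. Localising \eqref{kos}, we see that the composite $W\to Y\to Y/z^b$ is not negligible.

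Apply this step successively to homogeneous generators $z_1,\ldots,z_c$ of $\pp$. We obtain a morphism $u$ from $Y$ to $K=(\cdots(Y/z_1^{b_1})\cdots)/z_c^{b_c}$ such that $uf$ is not negligible. By Lemma \ref{basic}(ii), $\ann_K$ contains a power of every $z_i$. Hence $K$ is $\pp$-torsion.
\end{proof}

\begin{theorem}\label{per}
Suppose that $R$ acts amply on $\T$ along $F$. Let $\U$ be a covariantly finite subcategory of $\T$ with $F\U=\U$ and $\Hom(\U,\U[1])=0$. Then every object of $\U$ is $F$-periodic.
\end{theorem}

\begin{proof}
Let $U\in\U$ and put $W=\Se^{-1}U$. A Serre functor commutes with every autoequivalence up to isomorphism, so it suffices to show that $W$ is $F$-periodic.

Let $v:K\to V$ be any left $\U$-approximation. By Serre duality, the degree $i$ component of $v_*:E(W,K)\to E(W,V)$ is dual to
\[
\Hom(V,F^{-i}U)\longrightarrow\Hom(K,F^{-i}U).
\]
This map is surjective because $F^{-i}U\in\U$. Hence $v_*$ is injective.

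Suppose that $W$ is not $F$-periodic. By Lemma \ref{basic}(iii) we have $\dim R/\ann_W\geq2$, so there is a homogeneous prime $\pp\supseteq\ann_W$ with $\dim R/\pp=2$. With respect to this prime, ${\rm id}_W$ is not negligible. We construct morphisms
\[
W\overset{u_1}{\longrightarrow}K_1\overset{v_1}{\longrightarrow}V_1\overset{u_2}{\longrightarrow}K_2\overset{v_2}{\longrightarrow}V_2
\]
with $K_1,K_2$ $\pp$-torsion and $V_1,V_2\in\U$.

Lemma \ref{krull}, applied to ${\rm id}_W$, gives a morphism $u_1$ which is not negligible. Let $v_1$ be a left $\U$-approximation. As $(v_1)_*$ is injective, $v_1u_1$ is not negligible. Lemma \ref{krull}, applied to $v_1u_1$, gives $u_2$ such that $u_2v_1u_1$ is not negligible. Let $v_2$ be a left $\U$-approximation. Then $v_2u_2v_1u_1$ is not negligible.

On the other hand $E(V_1,V_2[1])=0$, so $v_2u_2$ is negligible by Lemma \ref{key}. This is a contradiction.
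\end{proof}

\begin{corollary}\label{all}
Suppose that $R$ acts amply on $\T$ along $F$, and that $\T$ has an $n$-cluster tilting subcategory $\U$ with $F\U=\U$. Then every object of $\T$ is $F$-periodic.
\end{corollary}

\begin{proof}
Combine Theorem \ref{per}, Proposition \ref{IY} and Lemma \ref{basic}(iv).
\end{proof}

The last result of this section needs no ring action. It is an application of the ghost lemma \cite[Section 4]{Ro}. A morphism $f$ is a \emph{$G$-ghost} if $\Hom(G,f)=0$. The lemma says that a composite of $n$ such morphisms is annihilated by $\Hom(X,-)$ whenever $X$ is a direct summand of an object of $\add G*\cdots*\add G$ ($n$ factors).

\begin{lemma}\label{ghost}
Let $G\in\T$, and suppose that every object of $\T$ is a direct summand of an object of $\add G*\cdots*\add G$ $(n$ factors$)$. Then every $n$-cluster tilting subcategory $\U$ of $\T$ has an additive generator.
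\end{lemma}

\begin{proof}
By Proposition \ref{IY}, for each $0\leq j<n$ there are objects $V_{j,a}\in\U$ with
\begin{equation}\label{dec}
G\in V_{j,j-n+1}[j-n+1]*\cdots*V_{j,j-1}[j-1]*V_{j,j}[j].
\end{equation}
Put $V=\bigoplus_jV_{j,0}$. Suppose that some indecomposable $X_0\in\U$ is not a summand of $V$.

There is a right almost split morphism in $\T$ ending at $X_0$ \cite{RV}. Compose it with a right $\U$-approximation of its source to obtain $p_0:U_0\to X_0$. A morphism from an object of $\U$ to $X_0$ factors through $p_0$ exactly when it is not a split epimorphism. Form triangles
\[
X_{j+1}\longrightarrow U_j\overset{p_j}{\longrightarrow}X_j\overset{\partial_j}{\longrightarrow}X_{j+1}[1]\qquad(0\leq j<n),
\]
where $p_j$ is a right $\U$-approximation for $j\geq1$.

Let $U\in\U$ and $1\leq j<n$. Then $\Hom(U,X_j[1])$ is the cokernel of $\Hom(U,p_{j-1})$, and
\[
\Hom(U,X_j[i])\cong\Hom(U,X_{j-1}[i-1])\qquad(2\leq i<n).
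\]
By induction on $j$, for $0<i<n$ and $0\leq j<n$ we get $\Hom(U,X_j[i])=0$, unless $i=j$ and $X_0$ is a summand of $U$.

It follows that $\Hom(V_{j,a}[a],X_j[j])=0$ for $j-n<a<j$. By \eqref{dec}, every morphism $G\to X_j[j]$ factors through $V_{j,j}[j]$. It then factors through $p_j[j]$; for $j=0$ this uses that $X_0$ is not a summand of $V_{0,0}$. Thus each $\partial_j[j]$ is a $G$-ghost. By the ghost lemma, the composite
\[
X_0\longrightarrow X_1[1]\longrightarrow\cdots\longrightarrow X_n[n]
\]
is zero.

However, $\partial_0\neq0$. Moreover, $\Hom(X_0,\partial_j[j])$ is injective for $0<j<n$, because $\Hom(X_0,U_j[j])=0$. So the composite is nonzero. This contradiction shows that $\U=\add V$.
\end{proof}

\section{The main theorems}

We first verify the hypotheses of Section 3 for algebras with finitely generated cohomology.

\begin{lemma}\label{fg}
Let $\Lambda$ satisfy {\rm (Fg)} with respect to $A$, and let $m>0$ be even. Then $R=\bigoplus_{i\geq0}A^{mi}$ acts amply on $D_{\rm sg}(\Lambda)$ along $F=[m]$.
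\end{lemma}

\begin{proof}
A Hochschild class of even degree $j$ gives a natural transformation ${\rm id}\to[j]$ of $D^b(\modd\Lambda)$ which commutes with the shift. These transformations descend to $D_{\rm sg}(\Lambda)$ and define the action. The algebra $R$ is finitely generated and $A$ is a finitely generated $R$-module. Hence all modules $\Ext^*_\Lambda(X,Y)$ are finitely generated over $R$.

Represent objects of $D_{\rm sg}(\Lambda)$ by Gorenstein projective modules $X$ and $Y$. Then $E(X,Y)_{>0}=\bigoplus_{i>0}\Ext^{mi}_\Lambda(X,Y)$ is an $R$-submodule of $\Ext^*_\Lambda(X,Y)$. This gives (A1).

Suppose that $R_i\subseteq\ann_X$ for all large $i$. Then these $R_i$ annihilate the finitely generated module $\Ext^{>0}_\Lambda(X,\Lambda/\rad\Lambda)$, which is therefore finite-dimensional. So $X$ has finite projective dimension and is zero in $D_{\rm sg}(\Lambda)$. This gives (A2).
\end{proof}

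The next lemma rests on the well-known fact that a connected group of automorphisms fixes every module without self-extensions; compare \cite{HS}.

\begin{lemma}\label{stable}
Let $\Lambda$ be self-injective, and let $\U$ be the image in $\underline{\modd}\,\Lambda$ of an $n$-precluster tilting subcategory $\M$. Then $\U[m]=\U$ for some even $m>0$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is basic. The Nakayama functor $\nu$ is then the twist by an automorphism $\sigma$ of $\Lambda$. Choose $r>0$ such that $\sigma^r$ lies in the identity component $\Gamma$ of the algebraic group ${\rm Aut}_k(\Lambda)$.

Let $X\in\M$. Since $\Ext^1_\Lambda(X,X)=0$, the orbit of $X$ in its module variety is open. Hence the elements $g\in\Gamma$ for which the twist of $X$ by $g$ is isomorphic to $X$ form an open subgroup of $\Gamma$. As $\Gamma$ is connected, this subgroup is $\Gamma$. In particular $\nu^rX\cong X$.

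On the stable category $\tau_n\cong\Omega^{n+1}\nu$, and $\nu$ commutes with $\Omega$. So $\tau_n^{\pm2r}X\cong\Omega^{\pm2r(n+1)}X$ for all $X\in\U$. We can take $m=2r(n+1)$.
\end{proof}

\begin{theorem}\label{A}
Let $\Lambda$ be a self-injective algebra satisfying {\rm (Fg)}.
\begin{itemize}
\item[(i)] Every non-projective indecomposable module in an $n$-precluster tilting subcategory of $\modd\Lambda$ is periodic.
\item[(ii)] If $\modd\Lambda$ has an $n$-cluster tilting subcategory, then every non-projective indecomposable $\Lambda$-module is periodic.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\U$ be the image of the subcategory in $\underline{\modd}\,\Lambda$. It is covariantly finite, and $\Hom(\U,\U[1])=0$ because $n\geq2$. Choose $m$ as in Lemma \ref{stable} and use the ample action of Lemma \ref{fg}. Then (i) follows from Theorem \ref{per}, and (ii) follows from Corollary \ref{all}.
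\end{proof}

The Erdmann--Holm theorem fails for algebras that are not self-injective \cite{MV}. For $n\mathbb{Z}$-cluster tilting subcategories, however, (Fg) alone is enough.

\begin{corollary}
Let $\Lambda$ satisfy {\rm (Fg)}. If $\modd\Lambda$ has an $n\mathbb{Z}$-cluster tilting subcategory, then the minimal projective resolution of every module is eventually periodic.
\end{corollary}

\begin{proof}
By the main theorem of \cite{Kv2}, $D_{\rm sg}(\Lambda)$ has an $n$-cluster tilting subcategory $\U$ with $\U[n]=\U$. By Lemma \ref{fg} with $m=2n$ and Corollary \ref{all}, every non-projective indecomposable Gorenstein projective module is periodic. High syzygies over $\Lambda$ are Gorenstein projective, which gives the claim.
\end{proof}

We turn to blocks of finite groups, for which we refer to \cite{Li}. One preparation is needed.

\begin{lemma}\label{quat}
Suppose that $k$ has characteristic $2$. Let $Q$ be a generalised quaternion $2$-group and $C$ a cyclic subgroup of index $2$. Let $\mathcal{I}\subseteq\underline{\modd}\,kQ$ be the additive closure of the modules induced from $C$. Then every object of $\underline{\modd}\,kQ$ is a direct summand of an object of $\mathcal{I}*\mathcal{I}*\mathcal{I}$.
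\end{lemma}

\begin{proof}
Let $\xi\in H^1(Q,\mathbb{F}_2)$ be the class with kernel $C$. We recall why $\xi^3=0$. Embed $Q$ in the normaliser $N$ of a maximal torus $T$ of $SU(2)$ so that $C=Q\cap T$. The double cover $SU(2)/C\to SU(2)/Q$ is pulled back from $SU(2)/T\to SU(2)/N=\mathbb{RP}^2$. Hence the image of $\xi$ in $H^1(SU(2)/Q,\mathbb{F}_2)$ has cube zero. The map $H^3(Q,\mathbb{F}_2)\to H^3(SU(2)/Q,\mathbb{F}_2)$ is injective because $SU(2)$ is $2$-connected. So $\xi^3=0$.

The class $\xi$ is represented by $0\to k\to k[Q/C]\to k\to0$. Tensoring with a module $X$ shows that the cone of $\xi:X\to X[1]$ is $(\Ind_C^Q\Res_CX)[1]$. The subcategory $\mathcal{I}$ is closed under shifts. By the octahedral axiom, the cone of $\xi^3:X\to X[3]$ lies in $\mathcal{I}*\mathcal{I}*\mathcal{I}$. This cone is $X[3]\oplus X[1]$, and the claim follows by shifting.
\end{proof}

\begin{theorem}\label{B}
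Let $B$ be a block of $kG$ for a finite group $G$, and let $\M$ be an $n$-cluster tilting subcategory of $\modd B$. Then $\M$ has an additive generator. Moreover, either the defect groups of $B$ are cyclic, or they are generalised quaternion and $n=3$.
\end{theorem}

\begin{proof}
We may assume that $k$ has characteristic $p>0$. Let $Q$ be a defect group of $B$. The algebra $B$ is symmetric and satisfies (Fg). By Theorem \ref{A}, every $B$-module has a projective resolution whose terms have bounded dimension.

The bimodule $kQ$ is a direct summand of $B$ as a $kQ$-$kQ$-bimodule. So the trivial $kQ$-module is a summand of the restriction of $B\otimes_{kQ}k$, and it too has such a resolution. Hence $Q$ has no subgroup $C_p\times C_p$, and so it is cyclic or generalised quaternion. In the cyclic case $B$ has finite representation type, and we are done.

Let $Q$ be generalised quaternion. Then $\Omega^4X\cong X$ for every non-projective indecomposable $B$-module $X$ \cite{Er}. Since $B$ is not semisimple, $\M$ contains such a module $X$. We have $\Ext^4_B(X,X)\neq0$, so $n\leq4$. As $B$ is symmetric, $\M$ is closed under $\tau_n=\Omega^{n+1}$. If $n$ were even, this would give $\Omega X\in\M$, contradicting $\Ext^1_B(X,\Omega X)\neq0$. Therefore $n=3$.

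Let $C$ be as in Lemma \ref{quat}, and let $Y$ be the direct sum of the finitely many indecomposable $kC$-modules. Put $G_0=B\otimes_{kC}Y$. Every $B$-module $Z$ is a summand of $B\otimes_{kQ}Z$, and $B\otimes_{kQ}-$ is a triangle functor between the stable categories. By Lemma \ref{quat}, every object of $\underline{\modd}\,B$ is a summand of an object of $\add G_0*\add G_0*\add G_0$. Lemma \ref{ghost} now shows that the image of $\M$ in $\underline{\modd}\,B$ has an additive generator. Hence so does $\M$.
\end{proof}

The quaternion case does occur \cite{BM}. It remains to treat algebras of global dimension $n$.

\begin{theorem}\label{C}
Let $\Lambda$ be an $n$-representation infinite algebra with preprojective algebra $\Pi$. Suppose that
\begin{itemize}
\item[(a)] $\Pi$ is a noetherian algebra, or
\item[(b)] $\Pi$ is Auslander regular.
\end{itemize}
Then $\modd\Lambda$ has no $n$-cluster tilting subcategory.
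\end{theorem}

\begin{proof}
Suppose that $\M$ is one. Using Proposition \ref{her}(iv), we identify $D^b(\modd\Lambda)$ with $\T=D^b(\qgr\Pi)$. Its Serre functor is $(-1)[n]$, it is generated by $\OO$ as a thick subcategory, and
\begin{equation}\label{van}
\Hom(\OO,\OO(i)[j])=0\qquad(i\geq0,\ j\neq0).
\end{equation}
By Propositions \ref{her}(iv) and \ref{perp},
\begin{equation}\label{sat}
\Hom_{\gr\Pi}(L,\Pi(i))\cong\Hom(\pi L,\OO(i))\qquad(L\in\gr\Pi,\ i\in\mathbb{Z}).
\end{equation}
By Propositions \ref{her}(i) and \ref{IY}, $\U=\M[n\mathbb{Z}]$ is an $n$-cluster tilting subcategory of $\T$ with
\[
\OO\in\U=\U(1)=\U[n]=\Se\U.
\]

(a) The centre $R$ of $\Pi$ is a noetherian graded algebra, and $\Pi$ is finitely generated over it. Multiplication defines an action of $R$ on $\T$ along $F=(1)$. We check that it is ample.

By \eqref{van} and \eqref{sat}, $E(\OO,\OO[j])_{\geq0}$ is $\Pi$ for $j=0$ and is zero otherwise. Since $\OO$ generates $\T$ and $R$ is noetherian, (A1) follows.

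Let $X\in\T$. By \eqref{van}, $E(\OO,X[j])_{\geq0}$ vanishes for all but finitely many $j$. If $R_i\subseteq\ann_X$ for large $i$, then each of these modules is finite-dimensional by (A1). Hence, for large $i$, we have $\Hom(\OO,X(i)[j])=0$ for all $j$. So $X=0$, which is (A2).

Theorem \ref{per} now gives $\nu_n^{-m}\Lambda\cong\Lambda$ for some $m>0$. Then $\nu_n\Lambda\cong\nu_n^{-(m-1)}\Lambda$ is a module. This is impossible, because $\nu_n\Lambda=\Hom_k(\Lambda,k)[-n]$.

(b) We write $\mathcal{H}^j$ for cohomology with values in $\qgr\Pi$ and argue in three steps.

\emph{Step 1: every object of $\qgr\Pi$ embeds in an object of $\U\cap\qgr\Pi$.}
By Serre duality, $\Ext^j$ vanishes on $\qgr\Pi$ for $j>n$. Each $X\in\qgr\Pi$ is a quotient of a finite sum of objects $\OO(a)$. Using \eqref{van} and descending induction on $j$, we get $\Ext^j(\OO(-i),X)=0$ for $j>0$ and large $i$. Consequently, for $Y\in\T$ and large $i$, there are natural isomorphisms
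\begin{equation}\label{serre}
\Hom(\OO(-i),Y[j])\cong\Hom(\OO(-i),\mathcal{H}^jY).
\end{equation}
Also, a nonzero object of $\qgr\Pi$ receives nonzero morphisms from $\OO(-i)$ for infinitely many $i>0$.

Let $Y\in\U$. The left side of \eqref{serre} is zero for $j\notin n\mathbb{Z}$, so $\mathcal{H}^jY=0$ for these $j$. Since $\Ext^{>n}$ vanishes, $Y$ is the direct sum of its shifted cohomology objects. In particular $\mathcal{H}^0Y\in\U$.

Now let $X\in\qgr\Pi$, and let $X\to Y$ be a left $\U$-approximation. As $\Se\OO(-i)\in\U$, Serre duality shows that $\Hom(\OO(-i),X)\to\Hom(\OO(-i),Y)$ is injective for all $i$. By \eqref{serre}, the induced morphism $X\to\mathcal{H}^0Y$ has zero kernel.

\emph{Step 2: no module in $\gr\Pi$ has grade one.}
Suppose that $N$ has grade one. By Step 1, $\pi N$ embeds in some $\pi L\in\U$. We may choose $L$ without nonzero finite-dimensional graded submodules. The embedding is represented by a map $N'\to L$ with finite-dimensional kernel, where $N'\subseteq N$ has finite codimension. Finite-dimensional graded modules have grade greater than $n$. So by (G1) the image $L'\subseteq L$ of this map has grade one.

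We have $\Ext^1(\pi L,\OO(i))=0$ for all $i$. Hence every graded extension of $L$ by $\Pi(i)$ acquires a retraction after applying $\pi$. By \eqref{sat} this retraction lifts to $\gr\Pi$. Thus $\Ext^1_\Pi(L,\Pi)=0$, and $\Ext^1_\Pi(L',\Pi)$ embeds in $\Ext^2_\Pi(L/L',\Pi)$. By Auslander regularity it has grade at least two. This contradicts (G2).

\emph{Step 3: the contradiction.}
Put $L^*=\Hom_\Pi(L,\Pi)$. By (G1), the modules $L\in\gr\Pi$ with $L^*=0$ form a Serre subcategory $\mathcal{C}$. It contains the finite-dimensional modules but not $\Pi$. Let $\mathcal{Q}=\gr\Pi/\mathcal{C}$.

We claim that all objects of $\mathcal{Q}$ have finite length. They are noetherian, so consider a descending chain $L=L_0\supseteq L_1\supseteq\cdots$ in $\gr\Pi$. The ascending chain of submodules $(L/L_i)^*\subseteq L^*$ stabilises. For large $i$, the module $(L_i/L_{i+1})^*$ therefore embeds in $\Ext^1_\Pi(L/L_i,\Pi)$, so it has positive grade. It also embeds in a free module, so it is zero. Thus $L_i/L_{i+1}\in\mathcal{C}$ for large $i$, which proves the claim.

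It follows that $K_0(\mathcal{Q})$ is free on the simple objects of $\mathcal{Q}$. It is also a quotient of the finitely generated group $K_0(\qgr\Pi)\cong K_0(\modd\Lambda)$. So $\mathcal{Q}$ has only finitely many simple objects, and the degree shift permutes them. Choose $L\in\gr\Pi$ which is simple in $\mathcal{Q}$, and $m>0$ with $L(m)\cong L$ in $\mathcal{Q}$.

By Step 2, every module in $\mathcal{C}$ has grade at least two. Proposition \ref{perp} then gives
\[
(L^*)_i\cong\Hom_{\mathcal{Q}}(L,\Pi(i))\cong\Hom_{\mathcal{Q}}(L(m),\Pi(i))\cong(L^*)_{i-m}
\]
for all $i\in\mathbb{Z}$. But $L^*$ is nonzero and bounded below. This contradiction completes the proof.
\end{proof}

\begin{corollary}
Let $\Lambda$ have global dimension at most $n$, and suppose that its preprojective algebra is a noetherian algebra. Then every $n$-cluster tilting subcategory $\M$ of $\modd\Lambda$ has an additive generator.
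\end{corollary}

\begin{proof}
We may assume that $\Lambda$ is connected. By Propositions \ref{her}(i) and \ref{IY}, all objects $\nu_n^i\Lambda$ lie in $\M[n\mathbb{Z}]$. Proposition \ref{her}(ii) and Theorem \ref{C} show that $\Lambda$ is $n$-representation finite. The modules $H^0(\nu_n^{-i}\Lambda)$ belong to $\M$, so $\M$ contains the subcategory of Proposition \ref{her}(iii). One $n$-cluster tilting subcategory cannot properly contain another, so the two are equal.
\end{proof}

\begin{remark}
Covariant finiteness cannot be dropped from Theorem \ref{per}. In $D^b({\rm coh}\,\mathbb{P}^n)$, the subcategory $\add\{\OO_{\mathbb{P}^n}(i)\mid i\in\mathbb{Z}\}$ is stable under twisting and has no extensions in degrees $1,\ldots,n-1$. None of its nonzero objects is periodic under twisting.
\end{remark}

\end{document}
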